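# A Short Proof of the Cochran–Gerges–Orr Surgery Equivalence Theorem

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $M$ be a closed, connected, oriented $3$-manifold. By the theorem of Lickorish [Li] and Wallace [Wa], Dehn surgeries can turn $M$ into any other such manifold. Which manifolds remain within reach if only the following homology-preserving surgeries are allowed?

**Definition 1.1.** A *$2$-surgery* is a $\pm1/q$ Dehn surgery on a null-homologous knot. Thus the new meridional disk is attached along $\pm\mu+q\ell$, where $\mu$ is the meridian and the longitude $\ell$ bounds in the knot exterior. We call $M_1$ *$2$-surgery equivalent* to $M_0$ if finitely many $2$-surgeries lead from $M_0$ to $M_1$. The symmetry of this relation will come out of the proof.

Casson used the fact that all homology spheres are equivalent in this sense. A proof appears in Matveev's paper [Ma], which also shows that $H_1$ and the linking form classify manifolds up to the coarser relation of Borromean surgery. The general answer is due to Cochran, Gerges and Orr [CGO; Theorem 3.1].

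**Theorem 3.1 (in brief).** *The following are equivalent.*

- A) *$M_0$ and $M_1$ are $2$-surgery equivalent.*
- B) *Some isomorphism of first homology matches their fundamental classes in $H_3(K(H_1,1))$.*
- C) *Some such isomorphism matches their triple cup products and Bockstein pairings.*
- D) *Some such isomorphism matches their triple cup products and linking forms.*

The statement in the arXiv version of [CGO] needs one correction. It tests triple cup products only over $\mathbf Z$ and modulo the exponent of each $p$-torsion subgroup. With that list of moduli, C and D do not imply A (Example 3.2). We use the orders of all the cyclic summands in a primary decomposition of $H_1$. The version with all moduli, quoted in [Mas1; §1], follows as well.

The only earlier proof we know is that of [CGO], which the survey [Mas2; Theorem 3.10] outlines. We keep its plan for B $\Rightarrow$ A: take a bordism, trade handles, and diagonalize the linking matrix. We dispense with three of its main ingredients.

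1. *The classification of indefinite unimodular forms.* Its usual proof rests on the theorems of Meyer and Hasse–Minkowski. We use instead a descent on leading principal minors, whose main step is a calculation with a $2\times2$ matrix (Lemma 2.2). The $j$th minor measures the extra homology present after $j$ surgeries, and we lower the largest minor by one exchange or one blow-up.
2. *The cohomology ring of an abelian group with $\mathbf Z_n$ coefficients.* We observe instead that the invariants in C read off the coefficients of a cellular $3$-cycle (Lemma 2.1).
3. *The separate geometric arguments for symmetry, for the reduction to integral surgery, and for the invariance of the linking form.* All three become unnecessary once the old and the new solid torus are glued to the knot exterior at the same time.

Besides basic algebraic topology and handle theory, we quote only the isomorphism $\Omega_3(X)\cong H_3(X)$.

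Neither lemma is new as a statement. The third homology of an abelian group goes back to Eilenberg and Mac Lane [EM], and the three kinds of class in 2.1 are the cocycles of types I, II and III of [WP]. Lemma 2.2 also follows from the computation of the Witt group of $\mathbf Q$ [MH; Chapter IV]. The exchange step in our proof of it comes from lattice basis reduction [LLL], adapted to indefinite forms in [IS] and [Si]. We have not seen elsewhere the blow-up step, which makes the descent succeed in every rank. Massuyeau [Mas1; §3.2] glues in two fillings at once to compare cup products across a Borromean surgery.

Section 2 proves the two lemmas, §3 states the theorem precisely, and §4 proves it. In §5 the same proof gives the version for the lower central series.

## §2. Preliminaries

We write $\mathbf Z_n=\mathbf Z/n\mathbf Z$, so that $\mathbf Z_0=\mathbf Z$. Let $\delta:H^1(-;\mathbf Q/\mathbf Z)\to H^2(-;\mathbf Z)$ and, for $n>0$, $B:H^1(-;\mathbf Z_n)\to H^2(-;\mathbf Z)$ be the Bocksteins. We embed $\mathbf Z_n$ in $\mathbf Q/\mathbf Z$ by $1\mapsto1/n$, and then $\delta$ restricts to $B$. For a space $X$ and $z\in H_3(X;\mathbf Z)$, put
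$$P_z(\chi,\psi)=\langle\chi\cup\delta\psi,\,z\rangle\in\mathbf Q/\mathbf Z,\qquad \chi,\psi\in H^1(X;\mathbf Q/\mathbf Z).$$

**Lemma 2.1.** *Let $H=\mathbf Z_{n_1}\oplus\dots\oplus\mathbf Z_{n_s}$, where each $n_i$ is zero or a prime power. Let $X=K(H,1)$ and $z\in H_3(X;\mathbf Z)$. Suppose that $P_z=0$, and that $\langle\alpha\cup\beta\cup\gamma,z\rangle=0$ for every $i$ and all $\alpha,\beta,\gamma\in H^1(X;\mathbf Z_{n_i})$. Then $z=0$.*

**Proof of 2.1.** List the nonzero $n_i$ in nondecreasing order, followed by the zeros. Take $X=\prod X_i$, where $X_i$ is a circle if $n_i=0$ and an infinite lens space otherwise. Each $X_i$ has one cell $e_i^r$ in each dimension $r$ (with $r\le1$ for a circle). We have $\partial e_i^{2r}=n_ie_i^{2r-1}$, and the odd-dimensional cells are cycles.

Omit $0$-cells when writing a product cell. The cellular chain complex of $X$ splits as a direct sum according to the set of indices that occur. A summand contains nonzero $3$-cycles only in the following cases, where $i<j<k$ and $g$ is the greatest common divisor of the $n$'s involved.

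- $\{i\}$, with $n_i\ne0$. The $3$-cycles are generated by $e_i^3$, and $g$ times this is $\partial e_i^4$.
- $\{i,j\}$, with $n_i,n_j\neq0$. Since $\partial(e_i^1e_j^2)=-n_je_i^1e_j^1$ and $\partial(e_i^2e_j^1)=n_ie_i^1e_j^1$, the $3$-cycles are generated by $(n_i/g)\,e_i^1e_j^2+(n_j/g)\,e_i^2e_j^1$. Here $g$ times the generator is $\partial(e_i^2e_j^2)$.
- $\{i,j,k\}$. The generator is $e_i^1e_j^1e_k^1$. Its multiples by $n_i$, $n_j$ and $n_k$ bound, and hence so does its multiple by $g$.

In each case $g=1$ or $g=n_i$. Represent $z$ by a cellular cycle. It suffices to show that, whenever $g=n_i$, the coefficient of
$$e_i^3,\qquad e_i^1e_j^2,\qquad e_i^1e_j^1e_k^1,$$
respectively, vanishes modulo $n_i$.

Let $x_i\in H^1(X;\mathbf Z_{n_i})$ be the $i$th coordinate of $H$. Up to sign, $x_i$ and $Bx_i$ are represented by the cochains dual to $e_i^1$ and $e_i^2$. Up to units, the three coefficients modulo $n_i$ are therefore the values on $z$ of the mod $n_i$ classes
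$$x_i\cup Bx_i,\qquad x_i\cup Bx_j,\qquad x_i\cup x_j\cup x_k .$$
For the first class this is Poincaré duality in the $3$-skeleton of $X_i$, a lens space. The other two are cross products. All three values are zero by hypothesis. ∎

A *lattice* is a finitely generated free abelian group with a symmetric bilinear form to $\mathbf Z$. It is *unimodular* if its determinant is $\pm1$. We call it *stably diagonal* if, after an orthogonal sum with copies of $\langle1\rangle$ and $\langle-1\rangle$, it becomes a sum of such copies.

**Lemma 2.2.** *Every unimodular lattice is stably diagonal.*

**Proof of 2.2.** Consider chains of sublattices $0=\Lambda_0\subset\dots\subset\Lambda_m=\Lambda$ with $\operatorname{rank}\Lambda_j=j$. Put $d_j=\det\Lambda_j$, with $d_0=1$. The *weight* of the chain is $\sum_j3^{|d_j|}$, and the chain is a *flag* if no $d_j$ is zero. A unimodular lattice has a flag, because $\Lambda\otimes\mathbf Q$ has an orthogonal basis.

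If the lemma is false, choose a counterexample $\Lambda$ and a flag in it with the least possible weight. Replacing $\Lambda_j$ by $\Lambda\cap\mathbf Q\Lambda_j$ divides $d_j$ by a square. So we may assume that $\Lambda$ has a basis $u_1,\dots,u_m$ whose first $j$ members span $\Lambda_j$. If all $|d_j|=1$, then each $\Lambda_{j-1}$ is an orthogonal summand of $\Lambda_j$, and $\Lambda$ is diagonal. Hence the first index $k$ at which $|d_k|$ is largest satisfies
$$0<k<m,\qquad |d_{k-1}|<|d_k|\ge|d_{k+1}|.$$

Project $u_k,u_{k+1}$ to the orthogonal complement of $\Lambda_{k-1}$ in $\Lambda\otimes\mathbf Q$, and let $\begin{pmatrix}a&b\\ b&c\end{pmatrix}$ be the Gram matrix of the projections. Then
$$a=d_k/d_{k-1},\qquad \Delta:=ac-b^2=d_{k+1}/d_{k-1}.$$
After negating the form if necessary, we have $a>1$ and $0<|\Delta|\le a$. After adding a multiple of $u_k$ to $u_{k+1}$, we also have $|b|<a$. We now change the ordered basis, and with it the chain.

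*If $\Delta<0$, exchange $u_k$ and $u_{k+1}$.* Only $d_k$ changes. It becomes $c\,d_{k-1}$, where
$$c=\frac{b^2}{a}-\frac{|\Delta|}{a}.\tag{1}$$

*If $\Delta>0$, blow up.* That is, adjoin an orthogonal vector $y$ with $y\cdot y=-1$, and use the basis
$$u_1,\dots,u_{k-1},\ u_k+y,\ u_{k+1},\ y,\ u_{k+2},\dots,u_m .$$
The determinants after $d_k$ only change sign. In place of $d_k$ there are now two determinants, $(a-1)d_{k-1}$ and $(\Delta-c)d_{k-1}$, where
$$\Delta-c=\Big(1-\frac1a\Big)\Delta-\frac{b^2}{a}.\tag{2}$$

Each of (1) and (2) is a difference of two numbers in $[0,a)$, so it has absolute value less than $a$. Thus $d_k=a\,d_{k-1}$ has been replaced by at most two integers of smaller absolute value, and the weight has dropped. The lattice is still a counterexample, so the new chain cannot be a flag. Since $a\ne1$, exactly one of its determinants is zero.

Rename the new chain $\Lambda_0\subset\dots\subset\Lambda_m=\Lambda$, and let $k$ now be the index with $d_k=0$. Choose a primitive $v\in\Lambda_k$ orthogonal to $\Lambda_k$, and put $\Lambda'=v^\perp/\mathbf Zv$. For $j\ne k-1,k$, let $\Lambda'_j$ be the image of $\Lambda_j\cap v^\perp$ in $\Lambda'$.

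For $j<k-1$, this image is a copy of $\Lambda_j$. For $j>k$, we have $v\cdot\Lambda_j=t_j\mathbf Z$ with $t_j>0$, so the image has rank $j-2$. Extend $v$ to a basis of $\Lambda_j\cap v^\perp$ and then to one of $\Lambda_j$. Expanding along the row and column of $v$ gives
$$d_j=-t_j^2\det\Lambda'_j .$$
In particular $t_m=1$ and $\Lambda'$ is unimodular. The $\Lambda'_j$ form a flag in $\Lambda'$ of still smaller weight, so $\Lambda'$ is stably diagonal.

Choose $w\in\Lambda$ with $v\cdot w=1$. The plane $\Pi$ spanned by $v,w$ is unimodular, so $\Lambda\cong\Pi\oplus\Lambda'$. By adding a multiple of $v$ to $w$, arrange that $w\cdot w$ is $1$ or $0$. In the first case $w,\ v-w$ is an orthogonal basis of $\Pi$. In the second, adjoin an orthogonal vector $y$ with $y\cdot y=1$; then $v+y,\ w-y,\ v-w+y$ is an orthogonal basis of $\Pi\oplus\langle1\rangle$. So $\Lambda$ is stably diagonal, a contradiction. ∎

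## §3. Surgery Equivalence of Closed 3-Manifolds

Let $M_0$ and $M_1$ be closed, connected, oriented $3$-manifolds. Put $H=H_1(M_0;\mathbf Z)$ and $X=K(H,1)$, and let $T$ be the torsion subgroup of $H$. Let $f_0:M_0\to X$ induce the identity of $H$. An isomorphism $\phi:H_1(M_1)\to H$ is induced by a map $f_1:M_1\to X$, unique up to homotopy.

Given $\phi$, we use it to identify $H_1(M_1)$ with $H$. For any coefficient group $R$, this identifies both groups $H^1(M_i;R)$ with $\operatorname{Hom}(H,R)=H^1(X;R)$. It also makes the linking forms $\lambda_0,\lambda_1$ into forms on $T$.

**Theorem 3.1** (Cochran–Gerges–Orr). *The following four conditions are equivalent.*

**A)** *Each of $M_0$, $M_1$ is obtained from the other by a sequence of $\pm1$ surgeries (equivalently, of $\pm1/q$ surgeries) on null-homologous knots.*

**B)** *For some isomorphism $\phi$, we have $(f_0)_*[M_0]=(f_1)_*[M_1]$ in $H_3(X;\mathbf Z)$.*

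**C)** *Some isomorphism $\phi$ satisfies* a) *and* b) *below.*

**D)** *Some isomorphism $\phi$ satisfies* a) *and* c) *below.*

- a) *$\langle\alpha\cup\beta\cup\gamma,[M_0]\rangle=\langle\alpha\cup\beta\cup\gamma,[M_1]\rangle$ for all $\alpha,\beta,\gamma\in\operatorname{Hom}(H,\mathbf Z_n)$, whenever $n=0$ or $n$ is a prime power such that $\mathbf Z_n$ is a direct summand of $H$.*
- b) *$\langle\alpha\cup B\gamma,[M_0]\rangle=\langle\alpha\cup B\gamma,[M_1]\rangle$ in $\mathbf Z_n$ for all $\alpha,\gamma\in\operatorname{Hom}(H,\mathbf Z_n)$, whenever $n$ is the exponent of the $p$-torsion subgroup of $H$ for some prime $p$.*
- c) *$\lambda_0=\lambda_1$.*

In [CGO], condition a) is imposed only for $n=0$ and for the exponents that appear in b). The following example shows that this is not enough.

**Example 3.2** ($H\cong\mathbf Z_5^3\oplus\mathbf Z_{25}$). Let $N_0$ and $N_1$ be obtained by surgery with framings $5,5,5$ on the $3$-component unlink and on the Borromean rings, as in [CGO; Example 3.15]. Put $M_i=N_i\,\#\,L(25,1)$. The linking matrices agree, so c) holds for the isomorphism that matches meridians. Condition b) is equivalent to c) (see §4), and $H^1(M_i;\mathbf Z)=0$.

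The triple cup product form of a connected sum is the sum of the forms of its summands. On a lens space it vanishes for odd $n$, because $H^1$ is cyclic. Every class in $H^1(N_i;\mathbf Z_{25})$ is represented by a cocycle with values in $5\mathbf Z_{25}$, so the product of two such classes is zero. Hence the forms modulo $25$ vanish on both $M_0$ and $M_1$.

Modulo $5$, the form vanishes on $M_0$, a sum of lens spaces. On $M_1$, the classes dual to the three Borromean meridians have product $\pm1$, the triple linking number (see [Mas1; §3.2]). So B fails for every $\phi$, and the manifolds are not $2$-surgery equivalent.

**Remark 3.3.** The shorter list of moduli does suffice if, for each $p$, at most one cyclic factor of the $p$-torsion has order below the exponent $p^r$. In that case, in the third case of 2.1 with $g=n_i$ a power of $p$, both $n_j$ and $n_k$ lie in $\{0,p^r\}$. The mod $p^r$ class $\big((p^r/n_i)x_i\big)\cup x_j\cup x_k$ then detects the required coefficient modulo $n_i$.

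## §4. Proof of Theorem 3.1

**B $\Leftrightarrow$ C $\Leftrightarrow$ D:** Fix $\phi$ and put $z_i=(f_i)_*[M_i]$. We first show that each of b) and c) is equivalent to $P_{z_0}=P_{z_1}$.

For a character $\psi:H\to\mathbf Q/\mathbf Z$, let $D_i\psi=\delta\psi\cap[M_i]$. By Poincaré duality, $D_i$ maps the characters onto $T$. The linking form is the nonsingular form defined by $\lambda_i(D_i\psi,x)=\psi(x)$ for $x\in T$; the sign convention is immaterial here. Thus $\lambda_i$ and $D_i$ determine each other. By naturality,
$$P_{z_i}(\chi,\psi)=\chi(D_i\psi).$$
Characters separate the points of $H$, so c) is equivalent to $P_{z_0}=P_{z_1}$.

These formulas also show that $P_{z_i}(\chi,\psi)$ depends only on $\chi|_T$ and $\psi|_T$. Condition b) says that, for each exponent $n=p^r$, the two pairings agree on characters with values in $\mathbf Z_n$. Every character of $T$ is the restriction of a sum of such characters, one for each prime, and characters belonging to different primes pair to zero. So b) is also equivalent to $P_{z_0}=P_{z_1}$.

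If $z_0=z_1$, then b) and c) follow, and a) holds for every $n$ by naturality. Conversely, if a) holds together with b) or c), then Lemma 2.1 applies to $z_0-z_1$ and gives $z_0=z_1$. ∎

Condition B is symmetric and transitive in the manifolds. It therefore remains to show that one $\pm1/q$ surgery implies B, and that B gives a sequence of $\pm1$ surgeries from $M_0$ to $M_1$.

**A $\Rightarrow$ B:** Let $M_1$ come from a $2$-surgery on a knot $K\subset M_0$ with exterior $E$. Write $M_i=E\cup U_i$, where $U_i$ is a solid torus, and glue in both tori:
$$Y=E\cup U_0\cup U_1 .$$
Since $\ell=0$ in $H_1(E)$, the two fillings impose the same relation $\mu=0$. So both inclusions $M_i\subset Y$ induce isomorphisms on $H_1$. Hence $f_0$ extends to $Y$, and its restriction $f_1$ to $M_1$ induces an isomorphism $\phi$.

In $Y$, the class $[M_0]-[M_1]$ is carried by $U_0\cup U_1$. The fundamental group of this subspace is generated by $K$, which dies in $\pi_1(X)$. As $X$ is aspherical, the map $U_0\cup U_1\to X$ is null-homotopic. Therefore $z_0=z_1$. ∎

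**B $\Rightarrow$ A:** We use the classical fact that, for a CW complex $X$, the fundamental class gives an isomorphism $\Omega_3(X)\to H_3(X;\mathbf Z)$ from oriented bordism to homology [CF]. For handle decompositions, cancellation and slides, see [GS; Chapters 4 and 5].

*Step 1: $M_1$ is obtained by integral surgery on a link $L\subset M_0$ whose components are null-homotopic in $X$.*

By B there is an oriented cobordism $W$ from $M_0$ to $M_1$, with a map to $X$ extending $f_0$ and $f_1$. Make $W$ connected by connected sums. Build it on $M_0$ from handles of index $1$, $2$ and $3$, in that order, and let $N$ be the level just above the $1$-handles.

Choose disjoint circles in $N$, one for each $1$-handle, each running once over its handle and returning through $M_0$. Since $f_0$ is onto on $\pi_1$, the return paths can be chosen to make these circles null-homotopic in $X$. Attach $2$-handles to $N\times I$ along them. The map to X extends over the resulting cobordism.

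These $2$-handles cancel the $1$-handles, so the far end of this cobordism is $M_0$, with a map homotopic to $f_0$. Reverse the cobordism and substitute it for the part of $W$ below $N$. This replaces the $1$-handles by $2$-handles. Treat the $3$-handles in the same way, as $1$-handles on $M_1$. Now only $2$-handles remain, and their attaching circles form the required link.

*Step 2: the linking matrix $V$ of $L$ is unimodular.*

The $m$ components of $L$ are null-homologous, so each bounds a Seifert surface in $M_0$. The kernel of the surjection $H_1(M_0-L)\to H$ is generated by the meridians. Intersection numbers with the Seifert surfaces therefore give a splitting $H_1(M_0-L)\cong H\oplus\mathbf Z^m$, in which the framing curves are the rows of $V$ in the second summand. Hence
$$H\cong H_1(M_1)\cong H\oplus\operatorname{coker}V .$$
Since $H$ is finitely generated, $\operatorname{coker}V=0$.

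*Step 3: the surgeries can be done one at a time.*

Adding a split $\pm1$-framed unknot to $L$ adds $\langle\pm1\rangle$ to $V$. Handle slides, reorderings and reversals of orientation realize every integral change of basis. These moves do not change $M_1$, and they keep the components null-homotopic in $X$. By Lemma 2.2 we may therefore assume that $V$ is diagonal with entries $\pm1$.

The pairwise linking numbers are now zero, so after tubing, each component has a Seifert surface that misses the other components. Each component thus stays null-homologous, with framing $\pm1$, after surgery on any of the others. Performing the surgeries in order completes the proof of Theorem 3.1. ∎

## §5. Surgery Equivalence and the Lower Central Series

Let $G_1=G$ and $G_{k+1}=[G,G_k]$. Fix $k\ge2$, and write $Q(Z)=\pi_1(Z)/\pi_1(Z)_k$ for a connected space $Z$. A *$k$-surgery* on $M$ is a $\pm1/q$ surgery on a knot lying in $\pi_1(M)_k$. The argument of §4 also proves [CGO; Theorem 6.1], with a commutator calculation in place of the gropes used there.

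**Theorem 5.1.** *Closed, connected, oriented $3$-manifolds $M_0$ and $M_1$ are related by a sequence of $k$-surgeries if and only if some isomorphism $Q(M_1)\to Q(M_0)$ matches the images of their fundamental classes in $H_3(Q(M_0);\mathbf Z)$.*

**Proof of 5.1.** Consider one $k$-surgery, with $E$ and $Y$ as in §4. We claim that both maps $Q(M_i)\to Q(Y)$ are isomorphisms. The group $\pi_1(Y)$ is obtained from $\pi_1(M_0)$ by killing $\ell^q$, which lies in $\pi_1(M_0)_k$. It is obtained from $\pi_1(M_1)$ by killing $\mu$. So we must show that $\mu$ is trivial in $Q(M_1)$.

Let $\Gamma=\pi_1(E)$, and let $R$ be the normal closure of $\mu$ in $\Gamma$. By hypothesis $\ell\in R\,\Gamma_k$, so $\ell\in\mu^s[R,\Gamma]\,\Gamma_k$ for some integer $s$. In $H_1(E)$, the class $\ell$ is zero and $\mu$ has infinite order, so $s=0$. In $Q(M_1)$ we have $\mu=\ell^{\mp q}$. The image $\overline R$ of $R$ therefore satisfies $\overline R=[\overline R,Q(M_1)]$. Since $Q(M_1)$ is nilpotent, $\overline R$ is trivial, which proves the claim.

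Now take $X=K(Q(M_0),1)$. By the claim, the proof of A $\Rightarrow$ B applies with $Q$ in place of $H_1$.

Conversely, the given isomorphism yields maps $f_i:M_i\to X$ that are onto on $\pi_1$ and isomorphisms on $H_1$. Steps 1–3 then give a link with components in $\pi_1(M_0)_k$ and with diagonal linking matrix having entries $\pm1$. Surgery on the first component is a $k$-surgery. The other components are trivial in $Q(Y)$, so by the claim they lie in the $k$th term of the lower central series of the new fundamental group. Their linking matrix is unchanged, and induction on the number of components finishes the proof. ∎

## References

[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[CGO] T. D. Cochran, A. Gerges and K. Orr, *Dehn surgery equivalence relations on 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 131 (2001), 97–127. Statements and numbering are quoted from arXiv:math/9809163.

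[EM] S. Eilenberg and S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954), 49–139.

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[IS] G. Ivanyos and Á. Szántó, *Lattice basis reduction for indefinite forms and an application*, Discrete Math. 153 (1996), 177–188.

[LLL] A. K. Lenstra, H. W. Lenstra and L. Lovász, *Factoring polynomials with rational coefficients*, Math. Ann. 261 (1982), 515–534.

[Li] W. B. R. Lickorish, *A representation of orientable combinatorial 3-manifolds*, Ann. of Math. 76 (1962), 531–540.

[Ma] S. V. Matveev, *Generalized surgery of three-dimensional manifolds and representations of homology spheres*, Math. Notes 42 (1987), 651–656.

[Mas1] G. Massuyeau, *Cohomology rings, Rochlin function, linking pairing and the Goussarov–Habiro theory of three-manifolds*, Algebr. Geom. Topol. 3 (2003), 1139–1166.

[Mas2] G. Massuyeau, *Surgery equivalence relations for 3-manifolds*, Winter Braids Lecture Notes 8 (2021), Course I, 1–41.

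[MH] J. Milnor and D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973.

[Si] D. Simon, *Solving quadratic equations using reduced unimodular quadratic forms*, Math. Comp. 74 (2005), 1531–1543.

[Wa] A. H. Wallace, *Modifications and cobounding manifolds*, Canad. J. Math. 12 (1960), 503–528.

[WP] M. de Wild Propitius, *Topological interactions in broken gauge theories*, Ph.D. thesis, University of Amsterdam, 1995.
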